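# An analytic study of quark number susceptibility at finite temperature for a general quark-gluon vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the quark number susceptibility (QNS) of the Dyson-Schwinger approach depends on the quark-gluon vertex. For an infrared-dominant interaction we obtain the QNS at all temperatures, with the bare vertex and with a vertex obeying the Ward identity. In the Munczek-Nemirovsky model the rainbow-ladder QNS changes sign infinitely often as $T\to0$, whereas the Ball-Chiu QNS is positive and rises monotonically relative to the free gas. For the finite-range interaction of Jiang, Luo and Zong we derive the high-temperature law for a general class of vertices. The rainbow-ladder ratio $\chi/\chi_{free}$ tends to one from above, as $T^{-2}$, so the free gas is not an upper limit. For every regular solution obeying the Ward identity this term cancels, and the remaining $T^{-3}$ term is independent of the transverse vertex.

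## I. Introduction

Hot strongly interacting matter restores chiral symmetry and releases its quarks. Fluctuations of conserved charges register both changes, and the simplest measure of them is the quark number susceptibility (QNS) [1].

In the Dyson-Schwinger equations (DSEs) approach, a calculation of the QNS requires a choice of quark-gluon vertex. Jiang, Luo and Zong [2] compared the rainbow-ladder (RL) truncation with the Ball-Chiu (BC) vertex [3], using the kernel construction of Ref. [4]. Their two numerical results differ by less than 10% above 95 MeV. They also found a nonmonotonic QNS near the transition, and they regarded the free gas value as an upper limit.

Later work reached higher cumulants [5], included the back-reaction of quarks on gluons [6], and achieved agreement with lattice QCD using a richer vertex and a gluonic background [7] (see Ref. [8] for a review). These studies are numerical, and each uses a particular vertex. They leave open which features are due to that choice. For example, Ref. [5] finds a negative QNS at low temperature and relates it to confinement, while Ref. [6] attributes a failure to reach the free limit to its vertex.

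The closest analytic work concerns the Munczek-Nemirovsky (MN) model [9]. Its RL propagator at finite temperature was given in Ref. [10], where the thermodynamics was then evaluated numerically. Its vacuum BC propagator was found in Ref. [11].

The aim of this paper is to calculate the vertex dependence itself. We first obtain the QNS at all temperatures for an MN interaction with separate electric and magnetic strengths, Eqs. (18) and (23). We then use these solutions to derive the high-temperature law for the interaction of Ref. [2] with a general vertex, Eqs. (30), (31) and (34). To our knowledge these results are new.

## II. General formula for QNS

We work in Euclidean space and in the chiral limit. Write $P=(\vec p,\nu)$, $S=(i\gamma\cdot P)^{-1}$, $\omega_k=(2k+1)\pi T$ and $\int_p=\int d^3p/(2\pi)^3$.

The chemical potential enters the dressed propagator $G$ through $\nu=\omega_k+i\mu$. The vector vertex in the QNS formula of Ref. [2] is therefore $-i\partial_\nu G^{-1}$, and $\chi=\partial\rho/\partial\mu|_{\mu=0}$ becomes

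$$\chi=X[f]\equiv-4N_cN_f\int_p T\sum_k\partial_\nu f(\vec p,\omega_k),\qquad f=\frac i4\,{\rm tr}(\gamma_4G).\tag{1}$$

The frequency sum is done first. We reverse the order only for absolutely convergent terms.

For free quarks $f_0=\nu/P^2$, and Poisson summation gives

$$-T\sum_k\partial_\nu f_0=\sum_{n\ge1}(-1)^{n+1}\frac nT e^{-np/T}=\frac1{4T\cosh^2(p/2T)}.\tag{2}$$

This is a smooth, rapidly decreasing function of $\vec p$. Inserting $\partial_\nu^2$ on the left amounts to applying $-\partial_p^2$ on the right. Hence

$$X[f_0]=\chi_{free}=\frac{N_cN_fT^2}3,\qquad X[\nabla^2f_0]=0,\qquad X[\partial_\nu^2f_0]=-\frac{2N_cN_f}{\pi^2}.\tag{3}$$

We shall also use

$$J_n\equiv\int_pP^{-2n}=\frac{\Gamma(n-3/2)}{(4\pi)^{3/2}\Gamma(n)}|\nu|^{3-2n},\tag{4}$$

which gives

$$\frac{X[\nu/P^6]}{\chi_{free}}=\frac{21\zeta(3)}{16\pi^4T^4},\qquad \frac{X[\nu/P^8]}{\chi_{free}}=\frac{93\zeta(5)}{64\pi^6T^6}.\tag{5}$$

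Finally, $X$ has a positivity property. Up to a positive factor, $X[\nu e^{-tP^2}]$ is the second derivative at $\theta=0$ of $\sum_ke^{-t(\omega_k+\theta)^2}$. By Poisson summation and Jacobi's triple product, this sum is a positive multiple of

$$\prod_{m\ge1}\left[1-2z^{2m-1}\cos(\theta/T)+z^{4m-2}\right],\qquad z=e^{-1/(4tT^2)}.$$

Each factor is positive and has a nondegenerate minimum at $\theta=0$. Integrating over $t$, we conclude that

$$X[\nu V(P^2)]>0\tag{6}$$

whenever $V(s)=O(1/s)$ is nonzero and completely monotone, that is, the Laplace transform of a positive measure.

## III. DSEs approach

The gap equation is

$$G^{-1}(P)=i\gamma\cdot P+\int d\sigma_{\mu\rho}(Q)\,\gamma_\mu G(P-Q)\Gamma_\rho(P-Q,P).\tag{7}$$

Here $\Gamma_\rho$ is the quark-gluon vertex, $\int d\sigma_{\mu\rho}=\frac43T\sum_l\int_Q g^2D_{\mu\rho}$, and $G^{-1}=iA\vec\gamma\cdot\vec p+iC\nu\gamma_4+B$. We consider two interactions.

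The first is infrared dominant:

$$d\sigma_{\mu\rho}={\rm diag}(\eta,\eta,\eta,\xi)_{\mu\rho}\times(\text{unit mass at }Q=0),\qquad \eta>0,\quad 0\le\xi\le\eta.\tag{8}$$

The MN model is $\xi=\eta$, and $\xi=0$ describes complete electric screening.

The second is the finite-range interaction of Ref. [2]:

$$g^2D_{\mu\rho}=P^T_{\mu\rho}\mathcal D(Q^2)+P^L_{\mu\rho}\mathcal D(Q^2+m_g^2),\qquad \mathcal D(s)=\frac{4\pi^2D}{\omega^6}se^{-s/\omega^2},\tag{9}$$

where $P^{T,L}$ are the magnetic and electric projectors and $m_g^2=16\pi^2T^2/5$. Split $\sigma=\sigma^M+\sigma^R$, where $\sigma^M$ is the magnetic part at zero frequency. All moments of $\sigma^R$ are exponentially small at large $T$. All moments of $\sigma^M$ are proportional to $T$, and the two that we need are

$$\int d\sigma^M_{ij}=\eta\,\delta_{ij},\quad \eta=\frac{2\sqrt\pi}3\frac{DT}\omega,\qquad b\equiv\int d\sigma^M_{jj}\,Q^2=5\sqrt\pi D\omega T.\tag{10}$$

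The RL truncation sets $\Gamma_\mu=\gamma_\mu$. We call $\Gamma$ a *Ward vertex* if

$$\Gamma_\mu(P,P)=-i\partial_\mu G^{-1}(P).\tag{11}$$

For the interaction (9) only the spatial components of Eq. (11) are needed. They hold for the BC vertex of Ref. [2]. They continue to hold when any smooth transverse part is added, since such a part vanishes at $Q=0$. The BC vertex also satisfies the fourth component when $G$ is $O(4)$ covariant.

At high temperature we need to specify the class of solutions. We write $F=O(T^aP^{-m})$ if, for large $T$ and $|\nu-\omega_k|<\pi T/2$, every derivative of order $r\ge0$ in $P$ and $\vec Q$ is bounded by $c_rT^a|P|^{-m-r}$. The constants may grow polynomially with $|Q|$. Shifts by a gluon momentum preserve these bounds, because

$$|P|/|P-Q|\le1+2|Q|/(\pi T).\tag{12}$$

For $m\ge4$, such a term in $G$ contributes $O(T^{a+1-m})$ to $\chi/\chi_{free}$.

We call a solution *regular* if its dressing is no larger than that of a one-loop diagram:

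$$G-S=O(TP^{-3}),\qquad \Gamma_\mu-\gamma_\mu=O(TP^{-2}).\tag{13}$$

The appendix proves that the RL equation has exactly one regular solution at large $T$. It also constructs regular solutions that sum all crossed exchanges of $\sigma^M$. For the BC ansatz it establishes Eq. (13) to every order in $D$. For a nonperturbative BC solution, regularity remains a hypothesis. None of the results for the interaction (8) depend on it.

## IV. Analytical results

### Infrared-dominant interaction, bare vertex

With $\Delta=A^2p^2+C^2\nu^2+B^2$, Eqs. (7) and (8) give

$$A=1+(\eta+\xi)\frac A\Delta,\qquad C=1+(3\eta-\xi)\frac C\Delta,\qquad B=(3\eta+\xi)\frac B\Delta.\tag{14}$$

Put $\epsilon=\eta-\xi$ and $h=3\eta-\xi$, and introduce

$$y=C/\Delta,\qquad u=pA/C,\qquad s=u^2+\nu^2.$$

Then $f=\nu y$, and

$$C=1+hy,\qquad p=(1+2\epsilon y)u,\qquad B^2=C^2\left[(yC)^{-1}-s\right].$$

If $B=0$, then $1/s=y+hy^2$. If $B\neq0$, then $y=1/(2\xi)$ and $B^2=C^2(s_0-s)$, where $s_0=4\xi^2/(3\eta+\xi)$. As in Refs. [9,10], we take the chirally broken branch wherever $B^2>0$. Thus

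$$y(s)=\min\left\{y_+(s),\frac1{2\xi}\right\},\qquad y_+(s)=\frac{\sqrt{1+4h/s}-1}{2h}=\int_0^{4h}\frac{dt}{2\pi h}\frac{\sqrt{4h/t-1}}{s+t}.\tag{15}$$

Chiral symmetry is restored at $T_c=\sqrt{s_0}/\pi$. The map $u\mapsto p$ is invertible: it is linear on the broken branch, and on the other branch $dp/du\ge1-2\epsilon y/(1+2hy)>0$.

To eliminate this implicit change of variable, define

$$W(y)=\int_0^y(1+2\epsilon y')^3dy'=y+3\epsilon y^2+4\epsilon^2y^3+2\epsilon^3y^4.$$

Since $p^3=u^3W'(y)$, at fixed $\nu$ we have

$$p^2y\,dp=u^2W\,du+\tfrac13\,d\!\left[u^3(yW'-W)\right].\tag{16}$$

The boundary term and $p-u$ both vanish like $1/u$ at infinity. Therefore $f-\nu W(y(P^2))$ has zero spatial integral at every $\nu\ne0$.

Before using this in Eq. (1) we must separate the conditionally convergent part. One iteration of the gap equation gives the first line below. The second follows from $W=1/s-2\xi/s^2+\dots$ and $(\nabla^2+\partial_\nu^2)f_0=-4\nu/P^4$:

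$$\begin{aligned}f&=f_0+\tfrac12(\eta\nabla^2+\xi\partial_\nu^2)f_0+O(|P|^{-5}),\\ \nu W(y(P^2))&=f_0+\tfrac12\xi(\nabla^2+\partial_\nu^2)f_0+O(|P|^{-5}).\end{aligned}\tag{17}$$

The function $f-\nu W-\frac12\epsilon\nabla^2f_0$ thus has zero spatial integral and a $\nu$ derivative of order $|P|^{-6}$. We may integrate it before summing, so it does not contribute to $X$. By Eq. (3), neither does $\nabla^2f_0$. Hence, **in both phases and at every temperature**,

$$\boxed{\chi_{RL}=X\!\left[\nu\left(y+3\epsilon y^2+4\epsilon^2y^3+2\epsilon^3y^4\right)\right],\qquad y=y(P^2).}\tag{18}$$

For $T>T_c$ we can subtract $1/P^2=y+hy^2$ and obtain

$$\chi_{RL}-\chi_{free}=X\!\left[\nu\left(-2\xi y_+^2+4\epsilon^2y_+^3+2\epsilon^3y_+^4\right)\right].\tag{19}$$

By Eq. (15), $y_+$ and its powers are completely monotone, so Eq. (6) applies to each term. In the MN model, $\chi_{RL}<\chi_{free}$ for all $T>T_c$. With complete electric screening, $\chi_{RL}>\chi_{free}$ at every temperature and coupling.

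Now let $T\to0$ at fixed $\eta$ and $\xi>0$. Continue $W(y(s))$ from $s>s_0$ to $s<s_0$ by its fourth-order Taylor polynomial, and call the resulting $C^4$ function $\widetilde W$. Then

$$W=\widetilde W-j_1(s_0-s)_++\sum_{m=2}^4j_m(s_0-s)_+^m,\qquad j_1>0,$$

where $x_+=\max(x,0)$. We apply Poisson summation to each term of Eq. (18). The zero-winding terms vanish because the summand is a total $\nu$ derivative.

- Since $\partial_\nu^4(\nu\widetilde W)$ is integrable on $\mathbb R^4$, the term $\widetilde W$ contributes $O(T^3)$.
- The spatial integral of $(s_0-P^2)_+^m$ is a positive multiple of $(s_0-\nu^2)_+^{m+3/2}$. The terms with $m\ge2$ therefore contribute $O(T^{7/2})$.
- For $m=1$ the summand behaves at its endpoints as a negative multiple of $(\pi T_c-|\nu|)_+^{3/2}$. Its Fourier transform at $\tau=n/T$ is a positive multiple of $\tau^{-5/2}\cos(\pi T_c\tau-\pi/4)$, up to $O(\tau^{-7/2})$.

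Consequently, with a constant $K>0$,

$$\chi_{RL}=KT^{5/2}\sum_{n\ge1}\frac{(-1)^n}{n^{5/2}}\cos\left(\frac{n\pi T_c}T-\frac\pi4\right)+O(T^3).\tag{20}$$

The series is a nonzero, continuous, periodic function of $1/T$ with zero mean. The RL susceptibility therefore changes sign infinitely often.

### Infrared-dominant interaction, Ward vertex

Insert Eq. (11) in Eq. (7) and multiply by $G$ on the right. As in the vacuum [11], the equation becomes linear:

$$i\left(\gamma\cdot P+\eta\,\vec\gamma\cdot\nabla+\xi\gamma_4\partial_\nu\right)G=1.\tag{21}$$

Let $a$ be a centered Gaussian four-vector with variances $(\eta,\eta,\eta,\xi)$. Averaging $i\gamma\cdot(P+a)S(P+a)=1$ and integrating by parts in $a$ shows that Eq. (21) is solved by

$$G_W(P)=\langle S(P+a)\rangle.\tag{22}$$

This is the solution we use. For $\xi>0$ one may add the chirally breaking scalar solution $\propto e^{-p^2/2\eta-\nu^2/2\xi}$, which leaves $f$ unchanged. In the MN model the only other $O(4)$ covariant homogeneous solution is $\gamma\cdot P\,e^{-P^2/2\eta}/P^4$. It is singular at the origin, so in that model smoothness and covariance fix $f$ uniquely.

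In Eq. (2), the average over $a_4$ multiplies the $n$th term by $e^{-n^2\xi/2T^2}$. The shift $\vec a$ drops out of the spatial integral. Using $\int_pe^{-np/T}=T^3/(\pi^2n^3)$, we find **at every temperature**

$$\boxed{\frac{\chi_W}{\chi_{free}}=\frac{12}{\pi^2}\sum_{n\ge1}\frac{(-1)^{n+1}}{n^2}\,e^{-n^2\xi/2T^2}.}\tag{23}$$

For $\xi=\eta$ and for $\xi=0$ this is the BC result. The damping factor is that of a Gaussian-distributed Polyakov loop [12].

The magnetic strength has disappeared, and $\chi_W=\chi_{free}$ exactly when $\xi=0$. For $\xi>0$, the derivative of the sum with respect to $x=\xi/2T^2$ is $-\sum_n(-1)^{n+1}e^{-n^2x}<0$. At fixed $\xi$ the ratio therefore increases strictly with $T$, from 0 to 1.

### Finite-range interaction at high temperature

Consider a regular solution for the interaction (9), and set $H_\rho=G(P-Q)\Gamma_\rho(P-Q,P)G(P)$. Equations (7) and (13) give

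$$G=S-S\int d\sigma_{\mu\rho}\gamma_\mu H_\rho,\qquad H_\rho=S(P-Q)\gamma_\rho S(P)+O(TP^{-4}).\tag{24}$$

The contribution of $\sigma^R$ consists of exponentially small multiples of $\nabla^2S$ and $\partial_\nu^2S$, plus a term that is $O(T^{-N}P^{-4})$ for every $N$. We write $\simeq$ for equality up to such terms and up to $O(T^2P^{-7})$. By Eq. (3), the omitted terms change $\chi/\chi_{free}$ by $O(T^{-4})$.

In the $\sigma^M$ integral, expand $S(P-Q)$ through third order in $\vec Q$ and the $O(TP^{-4})$ term through first order. Odd moments vanish, and the Taylor remainders contribute $O(T^2P^{-7})$ to $G$. Thus

$$G\simeq S-\eta S\gamma_jG\,\Gamma_j(P,P)\,G+G_b,\tag{25}$$

$$G_b=-\frac12S\int d\sigma^M_{ij}\,\gamma_i\left[(\vec Q\cdot\nabla)^2S\right]\gamma_jS=O(TP^{-5}).\tag{26}$$

Only the vertex at zero gluon momentum remains.

For the bare vertex or a Ward vertex, let $G_\delta$ be the corresponding solution found above, with $\xi=0$ and $\eta$ given by Eq. (10). It is regular, and it solves Eq. (25) exactly when $G_b$ is omitted. The difference $E=G-G_\delta$ obeys $E\simeq G_b+LE$, where

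$$LE=-\eta S\gamma_j(E\gamma_jG+G_\delta\gamma_jE)\quad\text{(bare)},\qquad LE=-i\eta S\gamma_j\partial_jE\quad\text{(Ward)}.$$

Each application of $L$ gains a factor $TP^{-2}$. Hence $LG_b\simeq0$, and $L^3E=O(T^4P^{-9})\simeq0$ because $|P|\ge\pi T/2$. Three substitutions give

$$G\simeq G_\delta+G_b.\tag{27}$$

To evaluate $f_b=\frac i4{\rm tr}(\gamma_4G_b)$, use $S\gamma_4S=i\partial_\nu S$ and integrate by parts. With $S'=\vec Q\cdot\nabla S$,

$$\int_pf_b=-\frac1{16}\partial_\nu\int d\sigma^M_{ij}\int_p{\rm tr}(S'\gamma_iS'\gamma_j).$$

Resolving $\vec p$ along and across $\vec Q$ gives

$$P^T_{ij}\,{\rm tr}(S'\gamma_iS'\gamma_j)=8Q^2\left(\frac1{P^4}-\frac{4p_\parallel^2p_\perp^2}{P^8}\right).$$

The angular average of $p_\parallel^2p_\perp^2$ is $2p^4/15$, so by Eq. (4) the bracket integrates to $1/(12\pi|\nu|)$. Therefore

$$\int_pf_b=\frac{2b}3\,\nu J_3.\tag{28}$$

For the bare vertex, the contribution of $G_\delta$ is Eq. (19) at $\xi=0$, where

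$$4\eta^2y_+^3+2\eta^3y_+^4=\frac{4\eta^2}{P^6}-\frac{34\eta^3}{P^8}+O(T^4P^{-10}).\tag{29}$$

Combining Eqs. (5), (10) and (27)–(29), we obtain

$$\boxed{\frac{\chi_{RL}}{\chi_{free}}=1+\frac{7\zeta(3)}{3\pi^3}\frac{D^2}{\omega^2T^2}+\left[\frac{35\zeta(3)}{8\pi^{7/2}}D\omega-\frac{527\zeta(5)}{36\pi^{9/2}}\frac{D^3}{\omega^3}\right]\frac1{T^3}+O(T^{-4}).}\tag{30}$$

For a Ward vertex, $G_\delta$ gives exactly $\chi_{free}$. Thus **every regular solution with a Ward vertex** satisfies

$$\boxed{\frac{\chi_W}{\chi_{free}}=1+\frac{35\zeta(3)}{8\pi^{7/2}}\frac{D\omega}{T^3}+O(T^{-4}).}\tag{31}$$

The transverse vertex affects only the remainder. The coefficient depends on the parameters only through $D\omega$, the combination held fixed in vacuum fits [2].

Next consider any regular solution whose vertex at zero gluon momentum has the form

$$\Gamma_j(P,P)=\gamma_j+\eta\left[\lambda_1\frac{\gamma_j}{P^2}-\frac{2p_j(\lambda_2\vec\gamma\cdot\vec p+3\lambda_3\nu\gamma_4)}{P^4}\right]+O(T^2P^{-4}),\tag{32}$$

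with arbitrary constants $\lambda_i$. Equation (25) gives $G^{-1}=i\gamma\cdot P+\eta\gamma_jS\gamma_j+O(T^2P^{-3})$. So $-i\partial_jG^{-1}$ has the form (32) with all $\lambda_i=1$.

Let $Y_j$ be the square bracket in Eq. (32) with $\lambda_i$ replaced by $1-\lambda_i$. Then $\Gamma_j(P,P)=-i\partial_jG^{-1}-\eta Y_j+O(T^2P^{-4})$. Repeating the comparison with the Ward solution gives

$$G\simeq G_W+G_b+\eta^2S\gamma_jSY_jS+O(T^3P^{-7}).$$

The new term contributes to $f$ the amount

$$\frac{\eta^2\nu}{P^{10}}\Big[(1-\lambda_1)P^2(3\nu^2-p^2)+2(1-\lambda_2)p^2(3p^2-\nu^2)+6(1-\lambda_3)p^2(3\nu^2-p^2)\Big].\tag{33}$$

Equation (4) gives $\nu^2J_4=J_3/2$ and $\nu^4J_5=5J_3/16$. The three terms then integrate to $1$, $3/2$ and $3/2$ times $(1-\lambda_i)\eta^2\nu J_3$. Hence

$$\boxed{\frac\chi{\chi_{free}}=1+\kappa\,\frac{7\zeta(3)}{3\pi^3}\frac{D^2}{\omega^2T^2}+O(T^{-3}),\qquad\kappa=1-\frac{2\lambda_1+3\lambda_2+3\lambda_3}8.}\tag{34}$$

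At $\lambda_i=0$ this reproduces the $T^{-2}$ term of Eq. (30) without using Eq. (18), which checks both derivations. Some cases are listed below.

| Vertex | $(\lambda_1,\lambda_2,\lambda_3)$ | $\kappa$ |
|---|---|---|
| Bare | $(0,0,0)$ | $1$ |
| Leading BC tensor only (the structure used in Ref. [6]) | $(1,0,0)$ | $3/4$ |
| Full BC, with any regular transverse part | $(1,1,1)$ | $0$ |
| All crossed exchanges with SU(3) color factors, no gluon self-coupling | $(-\frac18,-\frac18,-\frac18)$ | $9/8$ |

In the last row the one-loop vertex is the Abelian one multiplied by the familiar color ratio $(-1/6)/(4/3)=-1/8$ [13].

### Comparison with earlier work

Reference [2] uses $\omega=0.5$ GeV, with $D=1$ GeV$^2$ for RL and $D=0.5$ GeV$^2$ for BC. With $T$ in GeV, Eqs. (30) and (31) become

$$\frac{\chi_{RL}}{\chi_{free}}=1+\frac{0.36}{T^2}-\frac{0.66}{T^3}+\dots,\qquad \frac{\chi_{BC}}{\chi_{free}}=1+\frac{0.024}{T^3}+\dots\tag{35}$$

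The two ratios converge, in line with the small difference seen in Ref. [2]. However, the BC vertex removes the entire leading interaction effect of RL, and no refitting of $D$ can reconcile the two powers of $T$.

Both ratios also exceed one. The approach from below reported in Ref. [2] therefore cannot be the asymptotic behavior of $\partial\rho/\partial\mu$ in that model. We have not located the crossing temperature. The expansion parameter in Eq. (29) is $12\eta/(\pi T)^2\approx2.9\ {\rm GeV}/T$, so the RL series should not be used near $T_c$.

The excess has a simple interpretation. By Eqs. (5) and (28), the $\eta^2$ and $b$ terms combine into $7\zeta(3)(6\kappa\eta^2+b)/(8\pi^4T^4)$. This is the response of quarks to a mean square chromomagnetic field $6\kappa\eta^2+b$, with the coefficient known from the $\mu$ dependence of the dimensionally reduced gauge coupling [14]. The term $b$ comes from the curl of the gluon field and $6\kappa\eta^2$ from its commutator. A vertex obeying the Abelian Ward identity discards the commutator. In this respect RL is closer than BC to the SU(3) sum of crossed exchanges, consistent with its known role as the large-$N_c$ limit of that sum [15].

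At low temperature, Eq. (20) is a branch-point analogue of the oscillations produced by complex quark poles [16]. The propagator (22) is entire for $\xi>0$ and has no Källén-Lehmann representation, yet its QNS is positive. Confinement in this sense therefore does not force the negative QNS discussed in Ref. [5]. In the MN model, dressing the vertex removes it.

## V. Summary

For the infrared-dominant interaction, Eqs. (18) and (23) give the QNS at all temperatures, and the effect of the vertex is qualitative. In the MN model an RL susceptibility of oscillating sign becomes positive and monotonic with the BC vertex. With electric screening, an RL susceptibility that always exceeds the free value becomes exactly free.

For the finite-range interaction of Ref. [2], Eq. (34) expresses the leading high-temperature correction through three coefficients of the vertex at zero gluon momentum. The Ward identity cancels this correction and leaves the universal term (31).

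The finite-range results are proved for RL and, in the static magnetic sector, for the complete Abelian and SU(3) sums of crossed exchanges. For the BC ansatz they hold to every order in $D$, and for any nonperturbative solution that is regular. They do not cover the transition region. Like Ref. [2], we have omitted the perturbative tail of the interaction, which governs the asymptotic QNS in QCD itself. Our formulas are exact statements about the models, and they can serve as benchmarks for numerical DSE calculations.

## Appendix: Existence of regular solutions

**Bare vertex.** Set $\omega=1$ and $|\sigma|=\sum_{\mu\rho}|\sigma_{\mu\rho}|$. For $T\ge1$ there are constants $M_r$ such that $\int d|\sigma|(1+|Q|)^r\le M_rT$.

Iterating Eq. (24) produces at most $4^n$ rainbow diagrams of order $n$. Each has $2n+1$ free propagators, whose momenta differ from $P$ by partial sums of $Q_1,\dots,Q_n$. Taking $r$ derivatives produces at most $(2n+1+r)^r$ products of $2n+1+r$ propagators.

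Bound $3+r$ of these propagators by Eq. (12), and the other $2n-2$ by $2/(\pi T)$. Also,

$$\int\prod_i d|\sigma|(Q_i)\,\Big(1+\sum_i|Q_i|\Big)^{r+3}\le n^{r+3}(M_0T)^{n-1}M_{r+3}T.$$

The $r$th derivative of the order-$n$ term is then at most

$$c_r\,n^{2r+3}\left(\frac{16M_0}{\pi^2T}\right)^{n-1}T|P|^{-3-r}.$$

For $T>16M_0/\pi^2$ the series and all its derivatives converge absolutely. The sum solves the gap equation and satisfies Eq. (13). By Eq. (24), the difference $E$ of two regular solutions obeys $\sup|E|\le(c/T)\sup|E|$, so it vanishes at large $T$.

**All crossed exchanges of $\sigma^M$.** We use the standard representation of this sum as an average over a static Gaussian gauge field $\vec{\mathcal A}$, Abelian or SU(3), normalized so that one exchange gives $\sigma^M$. On square-integrable functionals of the field, let $\hat K$ generate translations and define

$$R(P)=\left[i\nu\gamma_4+i\vec\gamma\cdot\big(\vec p-\hat K+\vec{\mathcal A}(0)\big)\right]^{-1},\qquad G=\langle R\rangle.$$

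The spatial Dirac operator is self-adjoint and anticommutes with $\gamma_4$, so $\|R\|\le1/|\nu|$. Gaussian integration by parts gives Eq. (24), with

$$H_j=\langle R(P-Q)\gamma_jR(P)\rangle\quad\text{or}\quad H_j=\tfrac34\langle t^aR(P-Q)\gamma_jt^aR(P)\rangle$$

in the Abelian and SU(3) cases respectively. In the Abelian case $H_j=i\partial_jG$ at $Q=0$, which is Eq. (11).

Let $R_0$ be the resolvent without the field, and let $U=-i\vec\gamma\cdot\vec{\mathcal A}(0)R_0$. Then

$$R=R_0\sum_{n<N}U^n+RU^N.$$

By Wick's theorem and Eq. (12), $U^N$ applied to the constant functional has norm at most $c_NT^{N/2}|P|^{-N}\le c_N'|P|^{-N/2}$. The remainder can therefore be made smaller than any prescribed power of $1/|P|$. The products of resolvents in $H_j$ and in derivatives are treated in the same way, by expanding from the right.

In the finitely many explicit terms, each gluon line supplies a factor $O(TP^{-2})$. Hence $G$ and $\Gamma_j=G^{-1}(P-Q)H_jG^{-1}(P)$ satisfy Eq. (13). Both constructions apply equally to the interaction (8) with $\xi=0$ and $\eta\propto T$, which proves that $G_\delta$ is regular.

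**BC ansatz.** For static exchange, the BC difference quotient of $F=A,C$ is

$$\Delta_F=\int_0^1dt\,\frac{\partial F}{\partial p^2}\big(p^2+t(q^2-p^2),\nu\big).$$

A correction $O(T^nP^{-2n})$ to $F$ therefore produces a vertex correction of the same order. By induction in Eq. (24), the term of order $D^n$ in $G$ is $O(T^nP^{-2n-1})$. The same holds if only the leading BC tensor is kept.

For nonstatic exchange, the quotients of Ref. [2] require a prescription where the two squared four-momenta coincide. Any prescription that obeys these bounds gives the same expansion, because those exchanges have exponentially small weight. One example is to use the bare vertex for them. We do not claim that the BC series converges.
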